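# DESCENT IN TOPOLOGICAL K-THEORY WITHOUT BOTT PERIODICITY

Claude

*Autonomous unpublished manuscript*

**1. Introduction.** For a real Banach algebra $A$ with unit, write $\mathrm{Idem}_k(A)$ for the space of idempotent $k\times k$ matrices over $A$. The K-theory space of $A$ is

$$\mathcal K(A)=\operatorname*{colim}_k\ \mathrm{Idem}_{2k}(A),$$

the transition maps being $p\mapsto p\oplus \mathrm{diag}(1,0)$. If $A$ has no unit, we adjoin one and take for $\mathcal K(A)$ the homotopy fiber of $\mathcal K(A^+)\to\mathcal K(\mathbf R)$.

**2.** The group $G=\mathbf Z/2$ acts by conjugation on $A'=A\otimes_{\mathbf R}\mathbf C$, hence on $\mathcal K(A')$, with fixed point set $\mathcal K(A)$. We let $G$ act on the sphere $S^n$ and the ball $D^{n+1}$ by $x\mapsto -x$, and we take $EG=S^\infty=\bigcup S^n$. The homotopy fixed point space $\mathcal K(A')^{hG}$ consists of the equivariant maps $S^\infty\to\mathcal K(A')$. The inclusion of the constant maps is denoted

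$$\sigma:\mathcal K(A)\longrightarrow \mathcal K(A')^{hG}.$$

We give an elementary proof of the following theorem of Karoubi [10].

**3. THEOREM.** *For every real Banach algebra $A$, the map $\sigma$ is a homotopy equivalence.*

As usual, this is understood in the homotopy category (cf. [10], §§ 8 and 13). Thus $\sigma$ induces a bijection on $\pi_0$ and isomorphisms on all homotopy groups, at every base point.

**APPLICATIONS.** The theorem shows that $K_*(A')=0$ implies $K_*(A)=0$. This is how Baum and Karoubi deduce the real Baum–Connes conjecture from the complex one [3]. For the comparison of algebraic K-theory with KR-theory of real varieties, see [11].

**4.** The earlier proofs known to me all rest on a periodicity theorem. Karoubi, following Atiyah [1], uses Clifford algebras to identify the K-theory of $A$ over $\mathbf R^p$, with the involution $-1$, as a shift of the K-theory of $A$. He combines this with Bott periodicity and with a natural splitting which refines the relation $\eta^3=0$, where $\eta$ generates $K_1(\mathbf R)$. The other standard route uses the nilpotence of $\eta$ and the Wood sequence

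$$\cdots\to K_{i-1}(A)\xrightarrow{\ \eta\ }K_i(A)\to K_i(A')\to K_{i-2}(A)\to\cdots.$$

That deduction is short, but the sequence is itself a form of the periodicity theorem.[^1]

The proof below uses no periodicity theorem, real or complex, no Clifford algebras and no spectra. It does not require the value of any K-group. These inputs are replaced by one estimate, like the one in Fejér's theorem on Fourier series. The estimate allows us to "integrate" an idempotent over $S^2$, compatibly with conjugation, in such a way that constants are multiplied by any large odd integer $N$. Since $N$ and $N+2$ are coprime, this factor does no harm.[^2]

[^1]: See [1], (3.4), and [15] for this sequence, and [13], [9], [12] for the homotopy fixed points of $KU$. Schwede [16] has recently checked directly that the cube of the Euler class of the sign representation vanishes in a Clifford algebra model of the spectrum $KR$. Proposition 9 below plays the part of this relation, but is proved for the idempotents themselves.

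[^2]: The algebras $A(X)$ and the special role of the antipodal 2-sphere come from [1] and [10]. The matrices $T_x$ of § 8 are Berezin's Toeplitz quantization of the sphere [4], whose asymptotic multiplicativity is well known for scalar functions [6]. The bound (4) is known from Ryll and Wojtaszczyk [14]. Pushing idempotents forward by almost multiplicative maps is the idea behind the asymptotic morphisms of Connes and Higson [8]. The closest arguments I know are Atiyah's proof of Bott periodicity by an index map [2], and Willett's version of it [17], which follows Loring in using almost commuting matrices. What I believe to be new is the use of these tools to prove descent directly.

**5. Standard facts.** From here until the last paragraph of § 10, all algebras have a unit. We use two facts which amount to the definition of the K-groups of a Banach algebra $B$ (see [5], §§ 4, 5 and 8; the ground field plays no role).

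(i) Every element of $K_0(B)$ is a difference $[p_0]-[p_1]$ of classes of idempotent matrices. It is zero if and only if, for some $r$, the matrices $p_0\oplus 1_r$ and $p_1\oplus 1_r$, suitably bordered by zeros, are joined by a path of idempotents. In particular $\pi_0\mathcal K(B)=K_0(B)$.

(ii) For $i\ge1$, let $C(S^i,B)$ be the algebra of all continuous functions $S^i\to B$, and let $K_i(B)$ be the kernel of the map $K_0(C(S^i,B))\to K_0(B)$ given by evaluation at the base point. Then
$$K_0(C(S^i,B))=K_0(B)\oplus K_i(B),$$
naturally in $B$. For any $e\in\mathcal K(B)$, the rule $f\mapsto[f]-[e]$ identifies $\pi_i(\mathcal K(B),e)$ with $K_i(B)$.

From homotopy theory we need Milnor's sequence ([7], IX.3.1).

(iii) If $Z$ is the inverse limit of a tower of pointed fibrations $\cdots\to Z_1\to Z_0$, then for each $i\geq 0$ there is an exact sequence (of pointed sets when $i=0$)
$$*\to{\lim}^1\,\pi_{i+1}Z_n\to\pi_iZ\to\lim\pi_iZ_n\to *.$$
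The ${\lim}^1$ term is trivial if, for each $n$, the image of $\pi_{i+1}Z_m$ in $\pi_{i+1}Z_n$ is independent of $m$ for $m$ large.

Finally, let $X$ be a compact space with an involution $x\mapsto\bar x$. We write $A(X)$ for the real Banach algebra of continuous equivariant functions $X\to A'$. An idempotent $k\times k$ matrix over $A(X)$ is the same thing as an equivariant map $X\to\mathrm{Idem}_k(A')$.

**6. LEMMA.** *Let $X$ be a compact $G$-space and $p:X\times S^2\to\mathrm{Idem}_k(A')$ an equivariant map. For every sufficiently large odd integer $N$, there is an equivariant map*
$$q:X\to\mathrm{Idem}_{Nk}(A')$$
*with the following property: whenever $p(x,\cdot)$ is constant, with value $e$, the matrix $q(x)$ is the direct sum $e^{\oplus N}$ of $N$ copies of $e$.*

**7. The role of homogeneous polynomials.** Let $\Sigma$ be the unit sphere of $\mathbf C^2$, with its invariant probability measure, and put $\langle z,w\rangle=z_1\bar w_1+z_2\bar w_2$. Recall that for fixed $z\in\Sigma$, the function $w\mapsto|\langle z,w\rangle|^2$ is uniformly distributed on $[0,1]$. Define $j:\Sigma\to\Sigma$ and the Hopf map $h:\Sigma\to S^2\subset\mathbf C\times\mathbf R$ by

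$$j(z)=(-\bar z_2,\bar z_1),\qquad h(z)=(2z_1\bar z_2,\ |z_1|^2-|z_2|^2).$$

The map $j$ preserves the measure, $j^2=-1$, and

$$h(jz)=-h(z),\qquad |\langle z,w\rangle|^2=1-\tfrac14|h(z)-h(w)|^2.\tag{1}$$

Let $V\subset L^2(\Sigma)$ be the $N$-dimensional space of homogeneous polynomials of degree $N-1$ in $z_1,z_2$. The map $v\mapsto\overline{v\circ j}$ is an antilinear isometry of $V$ with square $(-1)^{N-1}$. For $N$ odd it is therefore an involution, and $V$ has an orthonormal basis $v_1,\dots,v_N$ of fixed vectors:

$$v_a(jz)=\overline{v_a(z)}.\tag{2}$$

Moreover,

$$\sum_a v_a(z)\overline{v_a(w)}=N\langle z,w\rangle^{N-1}.\tag{3}$$

Indeed, the left side does not depend on the orthonormal basis. The monomials $z_1^az_2^{N-1-a}$ are orthogonal, with squared norms $\int_0^1t^a(1-t)^{N-1-a}\,dt=\big(N\binom{N-1}{a}\big)^{-1}$, so (3) is the binomial formula.

The kernel (3) is bounded in $L^1$ independently of $N$:

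$$\int_\Sigma N|\langle z,w\rangle|^{N-1}\,dw=N\int_0^1t^{(N-1)/2}\,dt=\frac{2N}{N+1}<2.\tag{4}$$

This is what allows us to take coefficients in an arbitrary Banach algebra.

**8. Proof of Lemma 6.** Let $B$ be the complex Banach algebra $M_k(A')$, and let $N$ be odd. For $x\in X$, define $T_x\in M_N(B)=M_{Nk}(A')$ by

$$(T_x)_{ab}=\int_\Sigma\overline{v_a(w)}\,v_b(w)\;p(x,h(w))\,dw .$$

This matrix depends continuously on $x$. It equals $e^{\oplus N}$ if $p(x,\cdot)$ is constant with value $e$. The substitution $w\mapsto jw$, together with (1) and (2), gives $T_{\bar x}=\overline{T_x}$. So $T_x$ has all the properties required of $q(x)$, except that it need not be idempotent. We show that it is nearly so.

Give $C(\Sigma,B)$ the sup norm, and let $W\cong B^N$ be the subspace of functions $\sum v_a\beta_a$ with $\beta_a\in B$. We give $M_N(B)$ the operator norm of its action on $W$. For each $N$, this is a Banach algebra norm defining the usual topology. By (3) and (4), the formula

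$$(P\varphi)(z)=\int_\Sigma N\langle z,w\rangle^{N-1}\varphi(w)\,dw$$

defines a projection of $C(\Sigma,B)$ onto $W$, with $\|P\|\le2$. Let $F_x$ be left multiplication by the function $p(x,h(\cdot))$. Then $T_x$ is the matrix of $PF_x|_W$. Since $F_x^2=F_x$, we have

$$T_x^2-T_x=PF_x\,(PF_x-F_xP)\big|_W.\tag{5}$$

The commutator is given by

$$\big((PF_x-F_xP)\varphi\big)(z)=\int_\Sigma N\langle z,w\rangle^{N-1}\big(p(x,h(w))-p(x,h(z))\big)\varphi(w)\,dw .$$

Put $C=\sup\|p\|$ and fix $\varepsilon>0$. By compactness there is $\delta\in(0,1)$ such that $\|p(x,y)-p(x,y')\|\le\varepsilon$ for all $x$ whenever $|y-y'|\le\delta$. We estimate the integral by (4) where $|h(z)-h(w)|\le\delta$, and by (1) elsewhere:

$$\|PF_x-F_xP\|\le2\varepsilon+2CN\,(1-\delta^2/4)^{(N-1)/2}.$$

The last term tends to $0$ as $N\to\infty$, and $\varepsilon$ is arbitrary. Since $\|PF_x\|\le 2C$, formula (5) shows that $\sup_x\|T_x^2-T_x\|<1/4$ for all large odd $N$. For such $N$, put

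$$q(x)=\tfrac12+\big(T_x-\tfrac12\big)\big(1+4(T_x^2-T_x)\big)^{-1/2}.$$

The inverse square root is defined by the binomial series, which converges uniformly in $x$. The identity $(T_x-\frac12)^2=\frac14\big(1+4(T_x^2-T_x)\big)$ gives $(q(x)-\frac12)^2=\frac14$, so $q(x)$ is idempotent. The series has real coefficients, so $q$ is equivariant. Finally, $q(x)=T_x$ whenever $T_x$ is already idempotent. ∎

**9. PROPOSITION.** *Let $i\ge0$, and let $c_n:K_i(A)\to K_i(A(S^n))$ be induced by the inclusion of the constants.*

(a) *The map $c_n$ is injective for $n\ge2$.*

(b) *For $m\ge n+3$, the restriction $K_i(A(S^m))\to K_i(A(S^n))$ has the same image as $c_n$.*

*Proof.* We have $C(S^i,A(X))=C(S^i,A)(X)$, naturally in $X$. By the natural splitting in § 5 (ii), the statements for $K_i$ and $A$ follow from those for $K_0$ and $C(S^i,A)$. We may therefore assume $i=0$.

(a) Since $c_2$ factors through $c_n$, it suffices to treat $n=2$. Let $\alpha=[p_0]-[p_1]$ lie in the kernel. By § 5 (i), we may choose the idempotents $p_0,p_1$ over $A$ so that they are joined by a path of idempotents over $A(S^2)$. This path is an equivariant map

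$$[0,1]\times S^2\to\mathrm{Idem}_k(A'),$$

constant on each end, where $G$ acts trivially on $[0,1]$. Lemma 6 turns it into a path from $p_0^{\oplus N}$ to $p_1^{\oplus N}$ in $\mathrm{Idem}_{Nk}(A')^G=\mathrm{Idem}_{Nk}(A)$. Thus $N\alpha=0$ for all large odd $N$. As $N$ and $N+2$ are coprime, $\alpha=0$.

(b) The image of the restriction contains that of $c_n$. For the converse it suffices to treat $m=n+3$. Let $p:S^{n+3}\to\mathrm{Idem}_k(A')$ be equivariant, and apply Lemma 6 to

$$D^{n+1}\times S^2\to\mathrm{Idem}_k(A'),\qquad(x,y)\mapsto p\big(x,\sqrt{1-|x|^2}\;y\big).$$

For $x\in S^n$ this does not depend on $y$. We therefore obtain an equivariant map $q$ on $D^{n+1}$ which extends $(p|_{S^n})^{\oplus N}$. The maps $x\mapsto q(tx)$, for $0\le t\le1$, form a path of idempotents over $A(S^n)$ from the constant $q(0)$ to $(p|_{S^n})^{\oplus N}$. The matrix $q(0)$ has its entries in $A$, because the origin is fixed by $G$. Hence the class of $p|_{S^n}$ in the cokernel of $c_n$ is killed by all large odd $N$, and so it is zero. ∎

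**10. Proof of Theorem 3.** Let $Z_n$ be the space of equivariant maps $S^n\to\mathcal K(A')$. The restrictions $Z_{n+1}\to Z_n$ are fibrations, since $S^{n+1}$ is obtained from $S^n$ by attaching a cell $G\times D^{n+1}$. The inverse limit of this tower is $Z=\mathcal K(A')^{hG}$.

Choose any point $e\in\mathcal K(A)$, and base all these spaces at the constant map $e$. A compact subset of $\mathcal K(A')$ lies in a finite stage of the colimit. Consequently $Z_n$ and $\mathcal K(A(S^n))$ receive the same maps from compact spaces, and

$$\pi_iZ_n=K_i(A(S^n))\qquad(i\ge0),$$

compatibly with restriction.

By Proposition 9, for $n\geq 2$ and $m\ge n+3$, the map $c_n$ identifies $K_i(A)$ with the image of $\pi_iZ_m$ in $\pi_iZ_n$. It follows that all the ${\lim}^1$ terms in § 5 (iii) are trivial, and that the composite

$$\pi_i\mathcal K(A)\xrightarrow{\ \sigma_*\ }\pi_iZ\longrightarrow\lim\pi_iZ_n$$

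is bijective for every $i\ge0$. For $i\ge1$ the second arrow is an isomorphism by § 5 (iii), so $\sigma_*$ is one too. For $i=0$, the same sequence says that the component of $\sigma(e)$ is the only component of $Z$ lying over the image of $e$ in $\lim\pi_0Z_n$. Every element of $\lim\pi_0Z_n$ is the image of some $e$, so $\sigma_*$ is bijective on $\pi_0$ as well. This proves the theorem when $A$ has a unit.

If $A$ has no unit, we apply this result to $A^+$ and to $\mathbf R$. Homotopy fixed points commute with homotopy fibers, so the theorem holds for $A$. ∎

**11.** *Remark.* Proposition 9 gives a finite form of descent. For unital $A$, the group $K_i(A)$ is naturally isomorphic to the image of $K_i(A(S^5))\to K_i(A(S^2))$.

**12.** *Remark.* The sphere $S^2$ cannot be replaced by $S^1$ in Lemma 6. Otherwise the proof of Proposition 9 (a) would embed $K_2(\mathbf R)=\mathbf Z/2$ in $K_2(\mathbf R(S^1))$. The latter is a coefficient group of self-conjugate K-theory (see [1], § 3), and it is zero.
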